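\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exple}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\clomega}{\overline{\Omega}}
\newcommand{\dO}{d_\Omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Growth rate of a sandpile]{Sharp bounds on the growth rate of sand piles in a silo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a sandpile fed by a measure source in a silo. For a source constant in time we prove that the growth rate $\partial_tu$ is bounded at positive times. Starting from an empty silo, and until the first overflow, $t\|\partial_tu(t)\|_\infty$ is comparable to the height of the pile. For time dependent sources and non-convex silos we prove existence and uniqueness, and we find the optimal summability of $\partial_tu$. The proofs combine optimal transport, a maximal function in time and De Giorgi's iteration.
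\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded connected open set with Lipschitz boundary, and let $g:\partial\Omega\to[0,\infty[$ be bounded and lower semi-continuous. We write $\dO$ for the geodesic distance in $\clomega$, $\Lip_1(\Omega)$ for the functions which are $1$-Lipschitz for $\dO$, and
$$K:=\{w\in\Lip_1(\Omega):\ w\le g\mbox{ on }\partial\Omega\}.$$
Given $0\le u_0\in K$ and a source $f\in L^1(0,T;\M^+(\clomega))$, we consider the problem
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\mbox{(PDE)}&\partial_tu-\diver(D_{\mu_t}u\,\mu_t)=f_t-\nu_t\quad\mbox{in }\D'(\R^d),\\[2pt]
\mbox{(C)}&|Du|\le1\mbox{ a.e. in }\Omega,\qquad|D_{\mu_t}u|=1\quad\mu_t\mbox{-a.e.},\\[2pt]
\mbox{(B)}&0\le u\le g\mbox{ on }\partial\Omega,\qquad u=g\quad\nu_t\mbox{-a.e.},\\[2pt]
\mbox{(I)}&u(\cdot,0)=u_0,
\end{array}\right.
\end{equation}
where the first three lines hold for a.e.\ $t\in\,]0,T[$, in the class
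\begin{equation}\label{reg}
\begin{array}{ll}
u\in\C(\clomega\times[0,T]),&\partial_tu\in L^1(0,T;\M(\Omega)),\\
\mu\in L^1(0,T;\M^+(\clomega)),\quad&\nu\in L^1(0,T;\M^+(\partial\Omega)).
\end{array}
\end{equation}
Families of measures are only required to be weakly$^*$ measurable in $t$. The tangential gradient $D_{\mu_t}$ is recalled in Section \ref{s:prel}.

De Pascale and Jimenez \cite{DPJ} proved that, when $\Omega$ is convex, $d\ge2$, $u_0=0$ and $f$ is constant in time, (\ref{pb}) has a solution, $u$ is unique and $\partial_tu\in L^2(\Omega\times]0,T[)$. We remove these restrictions from the existence statement and, above all, we replace the $L^2$ estimate by an optimal pointwise one.

Let $B(x,r)$ be the closed ball of $(\clomega,\dO)$. Since $\Omega$ is Lipschitz, there is $\kappa\ge1$ such that
\begin{equation}\label{doubling}
|B(x,R)|\le\kappa\,(R/r)^d\,|B(x,r)|\qquad\forall x\in\clomega,\ 0<r\le R.
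\end{equation}
Throughout, $C$ denotes constants depending only on $d$ and $\kappa$, and $A\simeq B$ means $A/C\le B\le CA$. For convex $\Omega$ one can take $\kappa=1$, so that $C$ depends only on the dimension. For a non-negative measure or function $\rho$ we set
$$[\rho]_r:=\sup_{x\in\clomega}\frac{\rho(B(x,r))}{|B(x,r)|}.$$
Finally $L:=\sup g+\max\dO$, so that $w\le L$ for all $w\in K$. We prove three results.

\begin{thm}\label{th:exist}
Problem (\ref{pb}) has a solution $(u,\mu,\nu)$ in the class (\ref{reg}), with
$$\partial_tu\ge0,\qquad\|\partial_tu(t)\|+\|\nu_t\|=\|f_t\|,\qquad\|\mu_t\|\le L\|f_t\|\qquad\mbox{for a.e. }t.$$
The function $u$ is unique.
\end{thm}

\begin{thm}\label{th:main}
Let $f_t=f\in\M^+(\clomega)$ be constant in time.
\begin{itemize}
\item[1)] $u$ is locally Lipschitz in $\clomega\times]0,T]$. For a.e.\ $t$, with $\e(t):=\|u(t)-u_0\|_\infty$,
\begin{align}
t\,\|\partial_tu(t)\|_\infty&\le C\,\|u(t)\|_\infty,\label{e1}\\
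t\,\|\partial_tu(t)\|_\infty&\le C\,\big(L^d|\Omega|^{-1}\|f\|\,t\big)^{\frac1{d+1}},\label{e2}\\
t\,\|\partial_tu(t)\|_\infty&\le C\,\e(t)\log\big(eL/\e(t)\big).\label{e3}
\end{align}
\item[2)] Let $u_0=0$ and $f\neq0$, and let $t_*:=\sup\{t\in[0,T]:\int_\Omega u(t)=t\|f\|\}$ be the time of first overflow. Then for a.e.\ $t<t_*$
\begin{equation}\label{twosided}
t\,\|\partial_tu(t)\|_\infty\ \simeq\ \|u(t)\|_\infty\ \simeq\ R_f(t):=\sup\{r>0:\ t[f]_r\ge r\}.
\end{equation}
\item[3)] For general $u_0$, the logarithm in (\ref{e3}) cannot be replaced by a constant, even when $\Omega$ is a disc and $g$ is constant.
\end{itemize}
\end{thm}

So, in the setting of \cite{DPJ}, the bound (\ref{e1}) is optimal for \emph{every} source until the sand overflows. For instance, if $[f]_r\simeq r^{\alpha-d}$ for small $r$, with $0\le\alpha\le d$, then $\|\partial_tu(t)\|_\infty\simeq t^{-(d-\alpha)/(d+1-\alpha)}$ for small $t<t_*$.

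\begin{thm}\label{th:time}
Let $f$ depend on time.
\begin{itemize}
\item[1)] If there is $m\in\M^+(\clomega)$ such that $f_t\ll m$ for a.e.\ $t$, then $\partial_tu\in L^1(\Omega\times]0,T[)$.
\item[2)] If $\|f_{s_0}\|+\sum_{i=1}^k\|f_{s_i}-f_{s_{i-1}}\|\le V$ for all $0\le s_0<\dots<s_k\le T$, then $\partial_tu$ is a function and
$$\big|\{(x,t):\partial_tu>\lambda\}\big|\le CL|\Omega|^{-1/d}\,V^{1+1/d}\,\lambda^{-2-1/d}\qquad\forall\lambda>0.$$
In particular $\partial_tu\in L^p(\Omega\times]0,T[)$ for all $p<2+1/d$.
\item[3)] These statements are sharp, already for $u_0=0$. For a constant point source, $\partial_tu\notin L^{2+1/d}$. There is $f\in L^\infty(0,T;L^1(\Omega))$ for which $\partial_tu\notin L^p$ for every $p>1$. There is a moving point source $f_t=\delta_{y(t)}$ for which $\partial_tu$ is a singular measure.
\end{itemize}
\end{thm}

In this model, due to Prigozhin \cite{P}, $u$ is the height of the sand at rest and $\mu$ is the amount of sand rolling on it. The wall has height $g$, and $\nu$ records the sand which passes over it. In a non-convex silo the sand may slide along the wall, which is why $\mu$ is allowed to charge $\partial\Omega$. Theorem \ref{th:main} says that, however concentrated the source, the falling sand is immediately spread with a bounded density.

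Piles fed by finitely many points go back to Aronsson \cite{A} and to Aronsson, Evans and Wu \cite{AEW}. For the open table ($g=0$), integrable sources are studied in \cite{CCS}, and time dependent measures in \cite{DI,I}, where the equation is written in terms of the flux. A time discretization based on the Wasserstein distance is used for a related class of equations in \cite{ACI}. For the silo, Crasta and Malusa have described the equilibria \cite{CM15} and, in the convex case, the long time behaviour \cite{CM25}. The latter paper relies on the existence theorem of \cite{DPJ}, with $\partial_tu\in L^2$. Our proof of Theorem \ref{th:exist} uses the methods of these works, and the novelty lies in the other two theorems.

When $f$ is a bounded function, $\partial_tu\le\|f\|_\infty$ follows from the comparison principle. For a general measure we know of no earlier estimate on $\partial_tu$ beyond $L^2$, which is the exponent given by the Hilbert space theory \cite{Br}. The pointwise estimates of B\'enilan and Crandall \cite{BC}, see also \cite{H}, require a homogeneous operator, and the slope constraint is not homogeneous.

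The main idea is to test the equation with the function
$$W(x,s)=\max_{s\le t\le T}\{u(x,t)-u(x,s)-\lambda(t-s)\}$$
and with its time derivative. Both are monotone along transport rays. This gives an energy inequality for $(\partial_tu-\lambda)^+$, to which De Giorgi's iteration \cite{DG} applies. The recursion satisfied by $W$ in discrete time is the one in Garsia's proof of the maximal ergodic theorem \cite{G}.

Two points are left aside. We do not know the exact order of the factor needed in (\ref{e3}), only that it is unbounded and at most logarithmic. We also do not discuss the uniqueness of $\mu$ for given $\nu$, which is treated in \cite{DPJ} for convex $\Omega$.

\medskip
{\it Notations:} $\M(A)$ and $\M^+(A)$ are the finite and the non-negative finite Borel measures on $A$, and $\|\cdot\|$ is the total variation. Functions are identified with densities with respect to the Lebesgue measure $|\cdot|$ on $\Omega$. We write $u(t)=u(\cdot,t)$ and $s^\pm=\max\{\pm s,0\}$. The maps $\pi^1,\pi^2$ are the projections of $\clomega\times\clomega$ on its factors.

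\section{Geodesic balls and tangential gradient}\label{s:prel}

In a Lipschitz domain $\dO$ is equivalent to the Euclidean distance and $|B(x,r)|$ is comparable to $\min\{r,\max\dO\}^d$, which gives (\ref{doubling}). In a convex domain, the homothety of centre $x$ and ratio $r/R$ maps $B(x,R)$ into $B(x,r)$, whence $\kappa=1$.

\begin{lemma}\label{l:balls}
Let $\rho\in\M^+(\clomega)$, $x_0\in\clomega$ and $0<r\le R$.
\begin{itemize}
\item[(i)] $[\rho]_R\le C[\rho]_r$.
\item[(ii)] $\int e^{-\dO(x_0,x)/r}\,d\rho(x)\le C|B(x_0,r)|\,[\rho]_r$.
\item[(iii)] If $w$ is $4$-Lipschitz for $\dO$ and $0\le w\le R$, then $\|w\|_\infty^{d+1}\le CR^d[w]_R$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in B(y,r)$ we have $|B(x,r)|\le|B(y,2r)|\le C|B(y,r)|$. Hence $\int_{B(y,r)}|B(x,r)|^{-1}dx\ge1/C$ and, by Fubini's theorem,
$$\rho(B(x_0,R))\le C\int_{B(x_0,2R)}\frac{\rho(B(x,r))}{|B(x,r)|}\,dx\le C|B(x_0,R)|\,[\rho]_r.$$
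This is (i). The integral in (ii) is at most $\sum_{j\ge1}e^{1-j}\rho(B(x_0,jr))$, and we conclude by (i) and (\ref{doubling}). For (iii), let $\omega=w(x)=\max w>0$. Then $w\ge\omega/2$ on $B(x,\omega/8)$, so $[w]_R\ge\frac\omega{2\kappa}(\frac\omega{8R})^d$.
\end{proof}

Note that $[\rho]_L=\|\rho\|/|\Omega|$.

Every $w\in W^{1,\infty}(\Omega)$ with $|Dw|\le1$ is the uniform limit on $\clomega$ of functions $w_k\in\D(\R^d)$ with $|Dw_k|\le1$ on $\clomega$. To see this, in each chart translate $w$ by $h$ along a direction pointing into $\Omega$ and mollify at a scale $ch$, with $c$ small. Gluing by a fixed partition of unity gives a gradient bounded by $1+O(h)$ on $\clomega$, and one divides by this factor. In particular $\Lip_1(\Omega)=\{w\in W^{1,\infty}(\Omega):|Dw|\le1\}$.

We use the calculus of \cite{BBS}, in the form recalled in \cite[Section 2]{DPJ}. For $\mu\in\M^+(\clomega)$ let
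$$X_\mu:=\{\psi\in(L^2_\mu)^d:\ \diver(\psi\mu)\in\M(\R^d)\},$$
and let $P_\mu(x)$ be the orthogonal projection on the $\mu$-essential union of the values $\psi(x)$, $\psi\in X_\mu$. For $w\in\Lip_1(\Omega)$ and $w_k$ as above, $P_\mu Dw_k$ converges weakly in $(L^2_\mu)^d$ to a limit $D_\mu w$, which does not depend on the sequence. It satisfies
\begin{equation}\label{ipp}
|D_\mu w|\le1\quad\mu\mbox{-a.e.},\qquad\int D_\mu w\cdot\psi\,d\mu=\langle-\diver(\psi\mu),w\rangle\quad\forall\psi\in X_\mu.
\end{equation}

\section{Duality and optimal transport for one time step}

Let $N\ge1$, $\tau=T/N$, $t_n=n\tau$ and $f_n=\frac1\tau\int_{t_{n-1}}^{t_n}f_t\,dt$. Starting from $u_0$, define $u_n$ as the minimizer on $K$ of
$$w\mapsto\frac1{2\tau}\int_\Omega|w-u_{n-1}|^2\,dx-\langle f_n,w\rangle.$$
It exists by Ascoli's theorem and is unique by strict convexity. The Lipschitz function $v_n:=(u_n-u_{n-1})/\tau$ satisfies
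\begin{equation}\label{vi}
\langle f_n-v_n,w-u_n\rangle\le0\qquad\forall w\in K.
\end{equation}

\begin{proposition}\label{p:step}
We have $v_n\ge0$, and there are $\nu_n\in\M^+(\partial\Omega)$ and $\gamma_n\in\M^+(\clomega\times\clomega)$ such that $\pi^1_\sharp\gamma_n=v_n+\nu_n$, $\pi^2_\sharp\gamma_n=f_n$ and
\begin{equation}\label{rays}
u_n(y)-u_n(x)=\dO(x,y)\quad\mbox{on }\spt\gamma_n,\qquad u_n=g\quad\nu_n\mbox{-a.e.}
\end{equation}
\end{proposition}

\begin{proof}
The choice $w=\max\{u_n,u_{n-1}\}$ in (\ref{vi}) gives $\langle f_n,v_n^-\rangle+\int(v_n^-)^2\le0$, so $v_n\ge0$. The choice $w=u_n-1$ shows that $\rho:=f_n-v_n$ satisfies $q:=\rho(\clomega)\ge0$.

Let $\mathcal N$ be the set of measures in $\M^+(\partial\Omega)$ of mass $q$. If $w\in\Lip_1(\Omega)$, then $w+\min_{\partial\Omega}(g-w)\in K$, and (\ref{vi}) gives
$$\min_{\nu\in\mathcal N}\Big\{\langle\rho-\nu,w\rangle+\int g\,d\nu\Big\}=\langle\rho,w\rangle+q\min_{\partial\Omega}(g-w)\le\langle\rho,u_n\rangle.$$
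The expression in braces is affine in $w$, and it is affine and lower semi-continuous in $\nu$ on the weakly$^*$ compact convex set $\mathcal N$. By the minimax theorem \cite{F} we may exchange $\sup_w$ and $\min_\nu$. Thus for some $\nu_n\in\mathcal N$
$$\sup_{w\in\Lip_1(\Omega)}\langle f_n-v_n-\nu_n,w\rangle+\int g\,d\nu_n\le\langle\rho,u_n\rangle.$$
By the Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{V}, the supremum equals $\int\dO\,d\gamma_n$ for some plan $\gamma_n$ with marginals $v_n+\nu_n$ and $f_n$. Therefore
$$\int\big(\dO(x,y)-u_n(y)+u_n(x)\big)\,d\gamma_n+\int(g-u_n)\,d\nu_n\le0,$$
and both integrands are non-negative.
\end{proof}

Thus $\gamma_n$ sends the sand poured at $y$ to the point $x$. We denote by $u^\tau$ the piecewise affine interpolation of the $u_n$, and by $v^\tau=\partial_tu^\tau$ the function equal to $v_n$ on $]t_{n-1},t_n]$.

\section{Existence and uniqueness for the PDE}

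\begin{proposition}\label{p:uniq}
Two solutions of (\ref{pb}) in the class (\ref{reg}) have the same component $u$.
\end{proposition}

\begin{proof}
Let $(u,\mu,\nu)$ be a solution. For a.e.\ $t$ we have $D_{\mu_t}u\in X_{\mu_t}$, and (\ref{ipp}) gives, for all $w\in K$,
$$\langle f_t-\partial_tu,w-u\rangle=\int(D_{\mu_t}w\cdot D_{\mu_t}u-1)\,d\mu_t+\int(w-g)\,d\nu_t\le0.$$
The difference $\zeta$ of two solutions then satisfies $\langle\partial_t\zeta,\zeta\rangle\le0$ for a.e.\ $t$. For any partition $(s_i)$ of $[0,t]$,
$$\int_\Omega\zeta(t)^2\,dx=\sum_i\int_{s_{i-1}}^{s_i}\langle\partial_t\zeta(s),\zeta(s_i)+\zeta(s_{i-1})\rangle\,ds.$$
Since $\zeta$ is uniformly continuous, the sum tends to $2\int_0^t\langle\partial_t\zeta,\zeta\rangle\,ds\le0$ as the mesh tends to $0$.
\end{proof}

The next proposition completes the proof of Theorem \ref{th:exist}.

\begin{proposition}\label{p:limit}
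As $N\to\infty$, $u^\tau$ converges uniformly to a function $u$, and there are $\mu,\nu$ such that $(u,\mu,\nu)$ is a solution with the properties stated in Theorem \ref{th:exist}. Moreover, there is a measurable family $\gamma_t\in\M^+(\clomega\times\clomega)$ such that for a.e.\ $t$
\begin{equation}\label{plan}
\begin{array}{c}
\pi^1_\sharp\gamma_t=\partial_tu(t)+\nu_t,\qquad\pi^2_\sharp\gamma_t=f_t,\\[2pt]
u(y,t)-u(x,t)=\dO(x,y)\quad\mbox{on }\spt\gamma_t.
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1:} We have $0\le u^\tau\le L$ and $\int v_n\le\|f_n\|$. The step functions with values $\|f_n\|$ converge in $L^1(0,T)$ to $t\mapsto\|f_t\|$, so they are equi-integrable. By Lemma \ref{l:balls}(iii) with $R=L$, applied to $u^\tau(t)-u^\tau(s)$, the $u^\tau$ are equicontinuous. A subsequence converges uniformly to some $u$, non-decreasing in time, with $u(t)\in K$ and $u(0)=u_0$.

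{\bf Step 2:} Split $\gamma_n=\gamma_n^i+\gamma_n^b$ according to whether $x\in\Omega$ or $x\in\partial\Omega$. Along a further subsequence, the measures $\sum_n\gamma_n^i\otimes dt|_{]t_{n-1},t_n]}$ and $\sum_n\gamma_n^b\otimes dt|_{]t_{n-1},t_n]}$ converge weakly$^*$ on $\clomega^2\times[0,T]$ to some $\gamma^i$ and $\gamma^b$. The $(y,t)$-marginal of $\gamma:=\gamma^i+\gamma^b$ is $f_t\otimes dt$, so these measures can be disintegrated with respect to $dt$.

The $(x,t)$-marginal of $\gamma^i$ is the limit of $v^\tau$. An integration by parts in $t$ identifies it as
\begin{equation}\label{stieltjes}
\partial_tu=dx\otimes d_tu(x,\cdot),
\end{equation}
where $d_tu(x,\cdot)$ is the Stieltjes measure of $u(x,\cdot)$. Set $\nu_t:=\pi^1_\sharp\gamma_t^b\in\M^+(\partial\Omega)$. By (\ref{rays}), the uniform convergence and the lower semi-continuity of $g$,
$$\int\big(\dO(x,y)-u(y,t)+u(x,t)\big)\,d\gamma=0,\qquad\int_0^T\!\!\int(g-u)\,d\nu_t\,dt\le0.$$
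This proves (\ref{plan}) and (B).

{\bf Step 3:} Let $c(t):=\int\dO\,d\gamma_t\le L\|f_t\|$, and consider on $\C(\clomega\times[0,T])^d$ the seminorm $p(\Psi):=\int_0^Tc(t)\max_{\clomega}|\Psi(\cdot,t)|\,dt$. For $\varphi\in\C^1(\R^{d+1})$,
$$\Big|\int\big(\varphi(y,t)-\varphi(x,t)\big)\,d\gamma\Big|\le p(D\varphi).$$
By the Hahn--Banach theorem there is a vector measure $\sigma$ on $\clomega\times[0,T]$ such that $|\int\Psi\cdot d\sigma|\le p(\Psi)$ for all $\Psi$, and $\int D\varphi\cdot d\sigma=\int(\varphi(y,t)-\varphi(x,t))\,d\gamma$ for all $\varphi$. Hence $\sigma=\sigma_t\otimes dt$ and, for a.e.\ $t$,
$$\|\sigma_t\|\le c(t),\qquad-\diver\sigma_t=f_t-\partial_tu(t)-\nu_t.$$
Write $\sigma_t=\xi_t\mu_t$ with $\mu_t=|\sigma_t|$. By (\ref{ipp}) and (\ref{plan}),
$$\int D_{\mu_t}u\cdot\xi_t\,d\mu_t=\langle f_t-\partial_tu(t)-\nu_t,u(t)\rangle=c(t)\ge\|\mu_t\|.$$
As $|D_{\mu_t}u|\le1=|\xi_t|$, we get $D_{\mu_t}u=\xi_t$. So (PDE) and (C) hold. By Proposition \ref{p:uniq} the whole sequence $u^\tau$ converges.
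\end{proof}

\begin{rmk}
If $f\ne0$ is constant in time, with support $P$, then
\begin{equation}\label{cones}
u(x,t)=\max\Big\{u_0(x),\ \max_{y\in P}\big(u(y,t)-\dO(x,y)\big)\Big\}.
\end{equation}
It is enough to check this for $u_n$, and the inequality $\ge$ is clear. If $v_n(x)>0$, then $(x,y)\in\spt\gamma_n$ for some $y\in P$, and (\ref{rays}) applies. If $v_n(x)=0$, one uses the formula for $u_{n-1}$.
\end{rmk}

\section{An inequality for the time derivative}

Fix $\lambda\ge0$ and set
$$W_n:=\max_{n\le m\le N}\{u_m-u_n-\lambda(m-n)\tau\}\qquad(0\le n\le N),$$
$$\Delta_n:=W_{n-1}-W_n,\qquad z_n:=(v_n-\lambda)^+\qquad(1\le n\le N).$$
Then $W_N=0$, $0\le W_n\le u_N-u_n$ and $W_{n-1}=(W_n+\tau(v_n-\lambda))^+$. Consequently
\begin{equation}\label{delta}
\Delta_n=\max\{\tau(v_n-\lambda),-W_n\},\qquad\Delta_n^+=\tau z_n,\qquad v_n<\lambda\mbox{ where }\Delta_n<0.
\end{equation}

\begin{lemma}\label{l:key}
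Let $\eta>0$ be continuous on $\clomega$, and let $a\ge1$ be such that $\eta(y)\le a\eta(x)$ whenever $\dO(x,y)\le\max u_N$. Then for $1\le n\le N$
\begin{align}
\langle f_n,\eta W_n\rangle&\le a\int_\Omega\eta v_nW_n,\label{k1}\\
\langle f_n,\eta\Delta_n\rangle&\ge\tau\int_\Omega\eta\,(a^{-1}v_n-a\lambda)z_n+a\lambda\int_\Omega\eta\Delta_n.\label{k2}
\end{align}
If $f$ is constant in time, then
\begin{equation}\label{cacc}
\tau\sum_{m>n}\int_\Omega\eta z_m^2\le(a^2-1)\lambda\,\tau\sum_{m>n}\int_\Omega\eta z_m+a^2\int_\Omega\eta\,(v_n-\lambda)W_n.
\end{equation}
\end{lemma}

\begin{proof}
The set $K$ is stable under maxima and under subtraction of non-negative constants, so $u_n+W_n\in K$. By (\ref{rays}) this gives $W_n=0$, and hence $\Delta_n\ge0$, $\nu_n$-a.e.

Let $(x,y)\in\spt\gamma_n$. The functions $u_n+W_n$ and $u_{n-1}$ belong to $\Lip_1(\Omega)$, while $u_n(y)-u_n(x)=\dO(x,y)$. Therefore $W_n(y)\le W_n(x)$ and $v_n(y)\ge v_n(x)$. By (\ref{delta}), $\Delta_n(y)\ge\Delta_n(x)$. Moreover $\dO(x,y)\le u_n(y)\le\max u_N$, so $a^{-1}\le\eta(y)/\eta(x)\le a$.

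We integrate these inequalities with respect to $\gamma_n$. First,
$$\langle f_n,\eta W_n\rangle\le a\int\eta(x)W_n(x)\,d\gamma_n=a\int_\Omega\eta v_nW_n.$$
Next, dropping the non-negative contribution of $\nu_n$ and using (\ref{delta}),
\begin{align*}
\langle f_n,\eta\Delta_n\rangle&\ge\int\eta(x)\big(a^{-1}\Delta_n^+(x)-a\Delta_n^-(x)\big)\,d\gamma_n\\
&\ge\int_\Omega\eta\,\big(a^{-1}v_n\Delta_n^+-a\lambda\Delta_n^-\big).
\end{align*}
Since $\Delta_n^+=\tau z_n$ and $\Delta_n^-=\tau z_n-\Delta_n$, this is (\ref{k2}).

If $f$ is constant, we sum (\ref{k2}) over $m>n$ and use $\sum_{m>n}\Delta_m=W_n$. Together with (\ref{k1}) this gives
$$\tau\sum_{m>n}\int_\Omega\eta\,(a^{-1}v_m-a\lambda)z_m\le a\int_\Omega\eta\,(v_n-\lambda)W_n.$$
We multiply by $a$ and use $v_mz_m=z_m^2+\lambda z_m$ to get (\ref{cacc}).
\end{proof}

\section{The case of a constant source}

In this section $f$ does not depend on time. The first term on the right of (\ref{cacc}) is the price of localization. To absorb it, we run De Giorgi's iteration on balls which grow at each step.

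\begin{proposition}\label{p:dg}
Let $H>0$ with $H\ge\max u_N$, and let $\lambda_0\ge0$ and $0\le S<T$. Then in $\Omega\times]\frac{S+T}2,T[$
$$v^\tau\le C\lambda_0+\frac C{T-S}\bigg(H^d\Big[\int_S^T(v^\tau-\lambda_0)^+dt\Big]_H\bigg)^{\frac1{d+1}}.$$
\end{proposition}

\begin{proof}
{\bf Step 1:} For $\lambda\ge0$, $0\le s<T$ and $R\ge H$ let
$$Y(\lambda,s,R):=\Big[\int_s^T(v^\tau-\lambda)^+dt\Big]_R.$$
We claim that, for $\delta>0$ and $s<s'<T$, with $Y=Y(\lambda,s,R)$,
\begin{equation}\label{rec}
Y(\lambda+\delta,s',2R)\le\frac{C_1}\delta\bigg(\frac{\lambda H}R+\frac{(R^dY)^{\frac1{d+1}}}{s'-s}\bigg)Y,
\end{equation}
where $C_1\ge1$ depends only on $d$ and $\kappa$.

Fix $x_0\in\clomega$ and take $\eta=e^{-\dO(x_0,\cdot)/R}$ and $a=e^{H/R}$, so that $a\le e$ and $a^2-1\le7H/R$. Put $z=(v^\tau-\lambda)^+$. For $r\in\,]t_{n-1},t_n]$ let $\widetilde W(r):=W_n+(t_n-r)z_n$. Adding $(t_n-r)\int\eta z_n^2$ to both sides of (\ref{cacc}), we obtain
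\begin{equation}\label{cacc2}
\int_r^T\!\!\int_\Omega\eta z^2\le\frac{7\lambda H}R\int_r^T\!\!\int_\Omega\eta z+e^2\int_\Omega\eta\,z(r)\widetilde W(r).
\end{equation}
Both $W_n$ and $\tau z_n$ are $2$-Lipschitz, so $\widetilde W(r)$ is $4$-Lipschitz. Also
$$0\le\widetilde W(r)\le\int_r^Tz\,dt\le u_N-u_0\le R.$$
Lemma \ref{l:balls}(iii) then gives $\widetilde W(r)\le C(R^dY)^{1/(d+1)}$ for $r>s$. We average (\ref{cacc2}) over $r\in\,]s,s'[$ and use Lemma \ref{l:balls}(ii):
$$\int_{s'}^T\!\!\int_\Omega\eta z^2\le C\bigg(\frac{\lambda H}R+\frac{(R^dY)^{\frac1{d+1}}}{s'-s}\bigg)|B(x_0,R)|\,Y.$$
Now $z^2\ge4\delta(v^\tau-\lambda-\delta)^+$, and $\eta\ge e^{-2}$ on $B(x_0,2R)$. Dividing by $|B(x_0,2R)|$ and taking the supremum over $x_0$, we get (\ref{rec}).

{\bf Step 2:} Let $\theta=8^{-(d+1)}$, $A=8C_1/\theta$, $Y_0=Y(\lambda_0,S,AH)$ and
$$\Lambda=\lambda_0+\frac{16C_1A}{\theta\,(T-S)}(H^dY_0)^{\frac1{d+1}}.$$
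If $Y_0=0$ there is nothing to prove. Otherwise set
$$\lambda_k=\lambda_0+\Lambda(1-2^{-k}),\quad s_k=S+\tfrac{T-S}2(1-2^{-k}),\quad R_k=2^kAH,$$
and $Y_k=Y(\lambda_k,s_k,R_k)$. As $\lambda_k\le2\Lambda$, (\ref{rec}) yields
$$Y_{k+1}\le C_1\bigg(\frac4A+\frac{8^{k+1}A\,(H^dY_k)^{\frac1{d+1}}}{\Lambda(T-S)}\bigg)Y_k.$$
If $Y_k\le\theta^kY_0$, the factor in front of $Y_k$ is at most $\theta/2+\theta/2$. By induction $Y_k\le\theta^kY_0$ for all $k$.

For large $k$ every ball of radius $R_k$ is equal to $\clomega$. Hence
$$\int_{(S+T)/2}^T\int_\Omega(v^\tau-\lambda_0-\Lambda)^+\le|\Omega|\,Y_k\to0.$$
It remains to note that $Y_0\le C\,Y(\lambda_0,S,H)$ by Lemma \ref{l:balls}(i).
\end{proof}

For (\ref{e3}) we also need an exponential decay of the high levels of $v^\tau$.

\begin{lemma}\label{l:exp}
Let $N$ be a multiple of $4$, $\e:=\|u_N-u_0\|_\infty>0$ and $0<2\lambda\tau\le\e$. Then
$$\int_{T/2}^T\int_\Omega(v^\tau-\lambda)^+\le\e\,|\Omega|\,e^{-\lambda T/(8\e)}.$$
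\end{lemma}

\begin{proof}
Set $F_n=\tau\sum_{m>n}\int z_m^2$ and $I_p=\tau\sum_{n=p+1}^NF_n$. By (\ref{cacc}) with $\eta=1$ and $a=1$, and by (\ref{delta}),
$$\tau F_n\le\int_\Omega\Delta_nW_n\le\frac12\int_\Omega(W_{n-1}^2-W_n^2).$$
Thus $I_p\le\frac12\int W_p^2$, and in particular $I_0\le\frac12\e^2|\Omega|$.

An index $m$ which realizes the maximum in $W_p(x)$ satisfies $\lambda(m-p)\tau\le\e$, and $W_p(x)\le\tau\sum_{p<i\le m}z_i(x)$. By the Cauchy--Schwarz inequality, $\int W_p^2\le\frac\e\lambda F_p$. Therefore $I_{p-1}-I_p=\tau F_p\ge\frac{2\lambda\tau}\e I_p$, and
$$\frac T4F_{N/2}\le I_{N/4}\le\Big(1+\frac{2\lambda\tau}\e\Big)^{-N/4}I_0\le\frac{\e^2|\Omega|}2\,e^{-\lambda T/(4\e)}.$$
The integral in the statement is at most $(T|\Omega|F_{N/2}/2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, 1) and 2)]
{\bf Step 1:} We may assume $u(T)\ne u_0$, since otherwise $u$ is constant in time. We apply Proposition \ref{p:dg} three times, for large multiples $N$ of $4$.
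\begin{itemize}
\item[$\bullet$] With $S=0$, $\lambda_0=0$ and $H=\max u_N$, we have $[u_N-u_0]_H\le H$. Hence $Tv^\tau\le C\max u_N$.
\item[$\bullet$] With $S=0$, $\lambda_0=0$ and $H=L$, we have $[u_N-u_0]_L\le T\|f\|/|\Omega|$. Hence $Tv^\tau\le C(L^d|\Omega|^{-1}\|f\|T)^{1/(d+1)}$.
\item[$\bullet$] With $S=T/2$, $H=L$ and $\lambda_0=8d\,\e\log(eL/\e)/T$, where $\e=\|u_N-u_0\|_\infty$, Lemma \ref{l:exp} gives $L^d[\int_S^T(v^\tau-\lambda_0)^+dt]_L\le\e^{d+1}$. Hence $Tv^\tau\le C\e\log(eL/\e)$.
\end{itemize}
These bounds hold on $]3T/4,T[$. Letting $N\to\infty$, we get
$$0\le u(x,t)-u(x,s)\le\frac{\Gamma(T)}T\,(t-s)\qquad\mbox{for }x\in\clomega,\ \tfrac34T\le s\le t\le T,$$
where $\Gamma(T)$ is the least of the right-hand sides of (\ref{e1})--(\ref{e3}) at time $T$. By uniqueness, $T$ can be replaced by any smaller time $T'$. So $u$ is locally Lipschitz in $\clomega\times]0,T]$, and $T'\partial_tu(x,T')\le\Gamma(T')$ wherever the derivative exists. This proves 1).

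{\bf Step 2:} Let $u_0=0$, $0<t<t_*$ and $H=\|u(t)\|_\infty>0$. For a.e.\ $s<t_*$ we have $\nu_s=0$. By (\ref{plan}), $\dO\le H$ on $\spt\gamma_s$ for a.e.\ $s\le t$. Thus, for all $x$ and $r$,
\begin{equation}\label{balance}
\int_{B(x,r)}\partial_tu(s)\le f(B(x,r+H)),\qquad f(B(x,r))\le\int_{B(x,r+H)}\partial_tu(s).
\end{equation}
For a.e.\ $t$ this also holds with $s=t$.

Let $x$ be a maximum point of $u(t)$, so that $u(t)\ge H/2$ on $B(x,H/2)$. Integrating the first inequality of (\ref{balance}) over $]0,t[$, with $r=H/2$, we get
\begin{equation}\label{low}
H\le Ct[f]_{3H/2}\le Ct[f]_H.
\end{equation}
The second inequality, with $s=t$ and $r=H$, gives $[f]_H\le C\|\partial_tu(t)\|_\infty$. Together with (\ref{low}) and (\ref{e1}), this proves the first equivalence in (\ref{twosided}).

By (\ref{low}) and Lemma \ref{l:balls}(i), there is $c=c(d,\kappa)\in\,]0,1]$ such that $t[f]_r\ge cH$ for all $r\le H$. Taking $r=cH$ shows that $R_f(t)\ge cH$. Conversely, if $r\ge H$, the second inequality of (\ref{balance}) integrated in time gives $t[f]_r\le CH$. So $t[f]_r\ge r$ forces $r\le CH$, and $R_f(t)\le CH$.
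\end{proof}

\begin{rmk}
After the overflow $\partial_tu$ may vanish, so the restriction $t<t_*$ is needed in (\ref{twosided}). For large times one can apply (\ref{e3}) with the initial datum $u(t/2)$. If $u_\infty$ is the monotone, uniform limit of $u(t)$ and $\e=\|u_\infty-u(t/2)\|_\infty$, this gives $t\|\partial_tu(t)\|_\infty\le C\e\log(eL/\e)$. In particular $\|\partial_tu(t)\|_\infty=o(1/t)$.
\end{rmk}

To prove 3) we build a chain of slopes of decreasing areas. Each slope starts to rise only after the previous one has risen, so that a small displacement reaches the last one late and in a short time.

\begin{proof}[Proof of Theorem \ref{th:main}, 3)]
{\bf Step 1:} Fix an integer $J\ge1$, and let $T=J+1$ and $\chi(s)=\min\{s^+,1\}$. For $\theta\in[0,1/2]$ let $h=(h_0,\dots,h_J)$ solve
\begin{equation}\label{ode}
\dot h_j=\chi(h_{j-1}-h_j)+\theta\big(1-\chi(h_j-h_{j+1})\big),\qquad h(0)=h^0:=(1,0,\dots,0),
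\end{equation}
where the first term is omitted for $j=0$ and the second for $j=J$. For $\theta=0$ the solution is given by $h_0=1$ and $\dot h_j=e^{-t}t^{j-1}/(j-1)!$ for $j\ge1$. Then $h_j\le1$ and, since $J!\le e\sqrt J(J/e)^J$, we have $h_J(J+1)-h_J(J)\ge e^{-2}J^{-1/2}$. By continuity we can fix $\theta>0$ such that
\begin{equation}\label{pulse}
h_j\le2\ \mbox{ on }[0,T]\mbox{ for all }j,\qquad h_J(J+1)-h_J(J)\ge\frac1{8\sqrt J}.
\end{equation}

{\bf Step 2:} Let $e_j=(\cos(j/J),\sin(j/J))$ for $0\le j\le J$, and $b=2+T\theta^{-J}$. For $1\le j\le J$ and $s\in[0,1]$ put
$$p_j(s)=Q\,(e_{j-1}+e_j)+s\,\frac{e_{j-1}-e_j}{|e_{j-1}-e_j|^2}.$$
If $Q$ is fixed large enough, then
\begin{equation}\label{segments}
p_j(s)\cdot(e_{j-1}-e_j)=s,\qquad p_j(s)\cdot(e_j-e_i)>b+1\quad\mbox{for }i\notin\{j-1,j\}.
\end{equation}
Let $\ell$ be a large parameter. The symbols $o$ and $O$ refer to $\ell\to\infty$ and are uniform in all the variables. Take for $\Omega$ the disc of radius $2\ell$ centred at $0$, and let $g=5\ell$, $A=\ell^{7/4}$ and
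$$f=A\sum_{j=1}^J\theta^j\,(p_j)_\sharp\big(ds|_{[0,1]}\big),\qquad P=\spt f.$$
Thus $\|f\|\le A$, and $P$ does not depend on $\ell$. Consider the sectors
$$S_j=\{x:\ \sqrt\ell\le|x|\le\ell,\ \ \mbox{angle}(x,e_j)\le\theta^j\ell^{-1/4}\},\qquad|S_j|=\theta^jA\,(1+o(1)).$$
Let $Z_j$ be the outer arc of $S_j$, and choose $u_0=\min_j\{h_j^0+\dist(\cdot,Z_j)\}\in K$. For $\ell$ large, $x\in S_j$ and $y\in P$,
$$u_0(x)=h_j^0+\ell-|x|,\qquad|x-y|=|x|-y\cdot e_j+o(1).$$
In particular $u_0(y)=\ell+\min_j(h_j^0-y\cdot e_j)+o(1)$ on $P$.

{\bf Step 3:} Define
$$k_j(t):=\max\Big\{h_j^0,\ \max_{y\in P}\big(u(y,t)+y\cdot e_j\big)-\ell\Big\}.$$
By (\ref{cones}) and by this definition,
\begin{equation}\label{levels}
\begin{array}{ll}
u(x,t)=k_j(t)+\ell-|x|+o(1)&\mbox{for }x\in S_j,\\[2pt]
u(y,t)\le\ell+\min_i\,(k_i(t)-y\cdot e_i)\quad&\mbox{for }y\in P.
\end{array}
\end{equation}
Since $\int_\Omega(u(t)-u_0)\le TA$, the first line gives $k_j\le b$ for $\ell$ large. Then $u<g$ by (\ref{cones}), so $\nu=0$. Formula (\ref{cones}) also shows that $u(t)-u_0$ attains its maximum on $P$, whence
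\begin{equation}\label{displ}
\|u(t)-u_0\|_\infty\le\max_j\,(k_j(t)-h_j^0)+o(1).
\end{equation}

If $u(x,T)>u_0(x)$, then (\ref{cones}) gives $|x|+|x-z|\le\ell+O(1)$ for some $z\in\bigcup_jZ_j$. So $x$ lies within distance $O(\sqrt\ell)$ of the segment $[0,z]$. The points of this kind outside $\bigcup_jS_j$ form a set of area $O(\ell^{3/2})$. Hence the total mass deposited outside the sectors is $o(A)$.

Let now $(x,y)\in\spt\gamma_t$ with $x\in S_i$ and $y=p_j(s)$. By (\ref{plan}) and (\ref{levels}), the index $i$ minimizes $k_i(t)-y\cdot e_i$ up to $o(1)$. By (\ref{segments}), either $i=j$ and $s\le k_{j-1}-k_j+o(1)$, or $i=j-1$ and $s\ge k_{j-1}-k_j-o(1)$. With the same conventions as in (\ref{ode}), it follows that
$$\int_{S_j}(u(t)-u_0)\le\theta^jA\int_0^t\Big(\chi(k_{j-1}-k_j)+\theta\big(1-\chi(k_j-k_{j+1})\big)\Big)\,dt'+o(A).$$
Summed over $j$, both sides are equal to $t\|f\|+o(A)$. So each of these inequalities is an equality up to $o(A)$. By (\ref{levels}), $k$ solves the integral form of (\ref{ode}) up to $o(1)$, and Gronwall's lemma gives $k=h+o(1)$.

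For $\ell$ large, (\ref{pulse}), (\ref{levels}) and (\ref{displ}) now give $\|u(t)-u_0\|_\infty\le3$ on $[0,T]$, and $u(J+1)-u(J)>1/(9\sqrt J)$ on $S_J$. Hence, for a set of times $t\in\,]J,J+1[$ of positive measure,
$$t\,\|\partial_tu(t)\|_\infty\ge\frac{\sqrt J}{27}\,\|u(t)-u_0\|_\infty>0.$$
This inequality is unchanged if $u$ is replaced by $u(2\ell x,t)/(2\ell)$, which is a solution in the unit disc with $g=5/2$. Since $J$ is arbitrary, the proof is complete.
\end{proof}

\section{The case of a time dependent source}

\begin{proof}[Proof of Theorem \ref{th:time}, 1)]
Consider the Borel set
$$E:=\Big\{(x,t)\in\clomega\times]0,T[\ :\ \limsup_{k\to\infty}k\big(u(x,t)-u(x,t-\tfrac1k)\big)=+\infty\Big\}.$$
For every $y$ the monotone function $u(y,\cdot)$ has a finite derivative almost everywhere. So $E$ is negligible for $m\otimes dt$, and therefore for $f_t\otimes dt$. By (\ref{plan}), for a.e.\ $t$ and all $(x,y)\in\spt\gamma_t$,
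$$u(x,t)-u(x,s)\le u(y,t)-u(y,s)\qquad\forall s<t.$$
Thus $(x,t)\in E$ implies $(y,t)\in E$, and the measure $\partial_tu$ does not charge $E$. By (\ref{stieltjes}), for a.e.\ $x$ the measure $d_tu(x,\cdot)$ does not charge the set where $u(x,\cdot)$ has derivative $+\infty$. By the theorem of de la Vall\'ee Poussin \cite[Chapter IV, \S9]{S}, this set carries the singular part of the Stieltjes measure of a continuous non-decreasing function. So $u(x,\cdot)$ is absolutely continuous for a.e.\ $x$, and $\partial_tu\in L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:time}, 2)]
By averaging, $\|f_1\|+\sum_{n<N}\|f_{n+1}-f_n\|\le V$, and in particular $\|f_n\|\le V$. Let $\lambda>0$. We sum (\ref{k2}) with $\eta=1$ and $a=1$, and use $\sum_n\Delta_n=W_0\ge0$:
\begin{align*}
\tau\sum_{n=1}^N\int_\Omega z_n^2\le\sum_{n=1}^N\langle f_n,\Delta_n\rangle&=\langle f_1,W_0\rangle+\sum_{n=1}^{N-1}\langle f_{n+1}-f_n,W_n\rangle\\
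&\le V\max_n\|W_n\|_\infty.
\end{align*}
Suppose that $W_n(x)>0$, let $m$ realize the maximum which defines it, and put $\beta=\|u_m-u_n\|_\infty$. Then $W_n(x)\le\beta$ and $\lambda(m-n)\tau\le\beta$. Lemma \ref{l:balls}(iii) with $R=L$ gives
$$\beta^{d+1}\le CL^d|\Omega|^{-1}V(m-n)\tau\le CL^d|\Omega|^{-1}V\beta/\lambda.$$
Hence $\|W_n\|_\infty\le CL\,(V/(|\Omega|\lambda))^{1/d}$, and
$$\int_0^T\!\!\int_\Omega\big((v^\tau-\lambda)^+\big)^2\le CL|\Omega|^{-1/d}\,V^{1+1/d}\lambda^{-1/d}.$$
So $v^\tau$ is bounded in $L^2$ and converges weakly to $\partial_tu$. The estimate passes to the limit by convexity, and its left-hand side is then at least $\lambda^2|\{\partial_tu>2\lambda\}|$.
\end{proof}

Point 3) of Theorem \ref{th:time} follows from the next three examples, in which $u_0=0$.

\begin{exple}
Let $f=\delta_y$ with $y\in\Omega$, and let $\omega_d$ be the volume of the unit ball. For small times the solution is the cone $u=(r(t)-|x-y|)^+$ with $r(t)=((d+1)t/\omega_d)^{1/(d+1)}$, see \cite{AEW,DPJ}. Then $\int_\Omega(\partial_tu)^p\,dx$ is a constant times $t^{-(p-1)d/(d+1)}$, which is not integrable at $0$ for $p=2+1/d$. The exponent in (\ref{e2}) is attained as well.
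\end{exple}

\begin{exple}\label{ex:sing}
We construct a Borel map $y:[0,T[\to\Omega$ such that the occupation measure $\int_0^t\delta_{y(s)}\,ds$ has, for every $t$, a density $u(t)\in\Lip_1(\Omega)$ with compact support in $\Omega$. Then $(u,0,0)$ solves (\ref{pb}) with $f_t=\delta_{y(t)}$, and $\partial_tu(t)=\delta_{y(t)}$ is singular. Paths with regular occupation densities are familiar in probability \cite{GH}; here is a direct construction.

Take $0\le\psi\in\D(\Omega)$ with $|D\psi|\le1/2$ and $T:=\int\psi>0$. We define finite partitions $\mathcal I_k$ of $[0,T[$ into intervals $I$, each carrying a function $0\le\psi_I\in\D(\Omega)$ with $\int\psi_I=|I|$, and we set
$$u^k(x,t)=\sum_{I\in\mathcal I_k}\frac{|I\cap[0,t]|}{|I|}\,\psi_I(x).$$
The partition $\mathcal I_0$ has one interval, which carries $\psi$. Given $I\in\mathcal I_k$, use a partition of unity to write $\psi_I=\sum_i\psi_{I,i}$, a finite sum of smooth, non-negative, non-zero functions whose supports have diameter at most $2^{-k-1}$. Cut $I$ into $q$ equal intervals. Cut each of them into intervals of lengths $\frac1q\int\psi_{I,i}$, carrying the functions $\frac1q\psi_{I,i}$. For $t\in I$,
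$$\|u^{k+1}(t)-u^k(t)\|_{\C^1}\le\frac1q\sum_i\|\psi_{I,i}\|_{\C^1},$$
and we choose $q$ so that this is at most $2^{-k-2}$.

Then $|Du^k|\le1$, and $u^k$ converges uniformly to some $u$. For each $t$, the probability densities $\partial_tu^k(t)$ have nested supports which shrink to a point $y(t)$. By dominated convergence, $u(t)=\int_0^t\delta_{y(s)}\,ds$.
\end{exple}

\begin{exple}
With the notation of Example \ref{ex:sing}, let $I_j=[(1-2^{1-j})T,(1-2^{-j})T]$ for $j\ge1$. Let $\vartheta_j$ be the continuous function which is $0$ before $I_j$, affine on $I_j$ and equal to $T$ after $I_j$. Set
$$u(x,t)=\sum_{j\ge1}2^{-j}\,u^{j^2}(x,\vartheta_j(t)),\qquad f=\partial_tu.$$
Then $|Du|\le1$ and $(u,0,0)$ solves (\ref{pb}). For a.e.\ $t\in I_j$, $f_t$ is a probability density supported in a set of diameter at most $2^{-j^2}$. So $f\in L^\infty(0,T;L^1(\Omega))$, while H\"older's inequality gives, for every $p>1$,
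$$\int_0^T\!\!\int_\Omega(\partial_tu)^p\ge T\sum_{j\ge1}2^{-j}\big(2^{dj^2}/\omega_d\big)^{p-1}=+\infty.$$
\end{exple}

\end{document}
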